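\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2cm,top=2cm,bottom=3cm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\rk}{\operatorname{rk}}
\title{Diversities, geodesic rays and the fixed point property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
Pi\c{a}tek and Esp\'inola proved that the metric space induced by a bounded hyperconvex diversity has the fixed point property for nonexpansive mappings. We determine exactly which hyperconvex diversities have this property, with no boundedness assumption. They are those which contain neither a geodesic ray nor a rescaled copy of the counting diversity $\delta(A)=|A|-1$ on an infinite set. In such a diversity every commuting family of nonexpansive mappings has a common fixed point. In particular, a hyperconvex metric space has the fixed point property if and only if it is geodesically bounded.\\

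\noindent{\bf Key words}: Diversities, fixed points, geodesic rays, hyperconvex metric spaces, nonexpansive mappings, normal structure, tight spans.

\section{Introduction}

Diversities were introduced by D. Bryant and P. Tupper \cite{BT}. A diversity assigns a size to every finite subset of a set, as a metric does to every pair, and it is shown in \cite{BT} that hyperconvexity, injectivity and tight spans all have counterparts in this setting. Bounded hyperconvex metric spaces have the fixed point property for nonexpansive mappings, by the theorem of R. Sine \cite{Si} and P. Soardi \cite{So}, and J.B. Baillon \cite{Ba} extended this to commuting families. The survey \cite{EKh} gives an account of this theory.

Fixed points in hyperconvex diversities were studied by B. Pi\c{a}tek and R. Esp\'inola \cite{PE}. Although the induced metric space need not be hyperconvex, their main result \cite[Theorem 4.2]{PE} says that it has the fixed point property whenever the diversity is bounded. They also showed that a bound on the metric alone is not enough: the tight span of the counting diversity on $\N$ admits a nonexpansive mapping without fixed points \cite[Theorem 3.11]{PE}. We know of no later weakening of their hypothesis.

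Even for metric spaces, boundedness is not a necessary condition. R. Esp\'inola and W.A. Kirk \cite{EK} proved that commuting nonexpansive self-mappings of a complete $\R$-tree without geodesic rays have a common fixed point. The absence of rays also characterizes the fixed point property in complete CAT$(\kappa)$ spaces with $\kappa<0$ \cite{Pi} and, more generally, in complete Gromov hyperbolic CAT$(0)$ spaces (see \cite[Section 3]{LNP}). It does not do so for closed convex subsets of a Hilbert space \cite{Ra}. For hyperconvex metric spaces other than trees we have not found such a characterization in the literature.

Our aim is to show that the ray and the example of Pi\c{a}tek and Esp\'inola are the only obstructions. {\sl A hyperconvex diversity has the fixed point property if and only if it contains neither a geodesic ray nor a rescaled copy of the counting diversity on $\N$} (Theorem \ref{main}). In Section 2 we recall the facts needed from \cite{BT} and prove an extension principle. In Section 3 we show that a hyperconvex diversity without normal structure contains an exact copy of the counting diversity, and that either obstruction produces a mapping without periodic points. Section 4 contains the main theorem and its consequences for the growth of diversities and for hyperconvex metric spaces. It ends with results on decreasing families of retracts and on commuting mappings, which remove the boundedness hypotheses from the existence statements of \cite{Ba} and \cite[Theorem 4.6]{PE}.

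\section{Preliminaries}

Let $(X,d)$ be a nonempty metric space. A mapping $T\colon X\to X$ is {\sl nonexpansive} if $d(Tx,Ty)\le d(x,y)$ for all $x,y$, and $X$ has the {\sl fixed point property} if every such mapping has a fixed point. A {\sl nonexpansive retract} is the image of an idempotent nonexpansive self-mapping. A {\sl geodesic ray} is an isometric embedding of $[0,\infty)$, and $X$ is {\sl geodesically bounded} if it contains none. For a nonempty bounded set $Y\subseteq X$ put
$$
r_x(Y)=\sup_{y\in Y}d(x,y),\qquad \rad Y=\inf_{x\in X}r_x(Y).
$$
We say that $X$ has {\sl normal structure} if $\rad Y<\diam Y$ for every bounded $Y$ with more than one point. The set of finite subsets of $X$ is denoted by $\langle X\rangle$.

\begin{definition}
A pseudodiversity on $X$ is a function $\delta\colon\langle X\rangle\to[0,\infty)$ which vanishes on sets with at most one point and satisfies $\delta(A\cup C)\le\delta(A\cup B)+\delta(B\cup C)$ whenever $B\ne\emptyset$. It is a diversity if it vanishes on no other set. A diversity is hyperconvex if, for every $r\colon\langle X\rangle\to\R$ with $r(\emptyset)=0$ and
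\begin{equation}\label{hyp}
\delta\Big(\bigcup_{A\in\mathcal A}A\Big)\le\sum_{A\in\mathcal A}r(A)\qquad\text{for all finite }\mathcal A\subseteq\langle X\rangle,
\end{equation}
there is $z\in X$ such that $\delta(A\cup\{z\})\le r(A)$ for all $A\in\langle X\rangle$.
\end{definition}

Metric notions applied to a diversity always refer to the induced metric $d(x,y)=\delta(\{x,y\})$. A mapping $T$ between diversities is {\sl $\delta$-nonexpansive} if the diversity of $T(A)$ never exceeds that of $A$. Such a mapping is nonexpansive, but the converse fails \cite{PE}. A pseudodiversity is monotone, and the triangle inequality gives
\begin{equation}\label{tri}
\delta(E\cup A_1\cup\dots\cup A_k)\le\delta(E)+\sum_{i=1}^k\delta(A_i\cup\{x_i\})\qquad(x_1,\dots,x_k\in E).
\end{equation}
In particular $\delta(\{x_1,\dots,x_k\})\le\sum_{i=2}^kd(x_{i-1},x_i)$, and $\diam A\le\delta(A)\le(|A|-1)\diam A$ for nonempty $A$. Formulas such as $\delta(A)=|A|-1$ are meant for nonempty $A$.

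The following results are proved in \cite{BT}.

\begin{theorem}\label{bt}
\begin{enumerate}
\item Let $(X,\delta)$ be a diversity and let $T_X$ be the set of pointwise minimal functions $r$ satisfying $r(\emptyset)=0$ and \eqref{hyp}. Then
$$
\delta_T(F)=\sup\Big\{\delta\Big(\bigcup_{f\in F}A_f\Big)-\sum_{f\in F}f(A_f)\colon A_f\in\langle X\rangle\Big\}
$$
is a hyperconvex diversity on $T_X$, called the tight span of $X$. The functions $h_x(A)=\delta(A\cup\{x\})$ belong to $T_X$, and for $A\in\langle X\rangle$ and $f\in T_X$ we have $\delta_T(\{h_a\colon a\in A\})=\delta(A)$ and $\delta_T(\{h_a\colon a\in A\}\cup\{f\})=f(A)$.
\item A metric space is hyperconvex if and only if its diameter diversity $\delta(A)=\diam A$ is hyperconvex.
\end{enumerate}
\end{theorem}

For nonempty $A\in\langle X\rangle$ let $\bar B(A,r)=\{x\colon\delta(A\cup\{x\})\le r\}$. When $A=\{a\}$ this is the closed ball $\bar B(a,r)$. We call any intersection of such sets, including $X$ itself, {\sl $\delta$-admissible}. Sets of this kind appear in \cite[Proposition 3.8]{PE}. The smallest $\delta$-admissible set containing $Y$ is denoted by $\cov Y$. Since balls are $\delta$-admissible, $r_x(\cov Y)=r_x(Y)$.

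For indexed families of sets $A_i$, numbers $r_i$ and points $j_i$, and a finite set $S$ of indices, we write
$$
A_S=\bigcup_{i\in S}A_i,\qquad r_S=\sum_{i\in S}r_i,\qquad j_S=\{j_i\colon i\in S\}.
$$
The sets $A_i$ in such families are always finite and nonempty.

\begin{lemma}\label{helly}
Let $(X,\delta)$ be hyperconvex, let $C$ be a nonempty $\delta$-admissible set, and let $(A_i,r_i)_{i\in I}$ be given.
\begin{enumerate}
\item If $\delta(A_S)\le r_S$ for all finite nonempty $S\subseteq I$, then $\bigcap_i\bar B(A_i,r_i)\ne\emptyset$.
\item If for each finite nonempty $S\subseteq I$ there is $y\in C$ with $\delta(A_S\cup\{y\})\le r_S$, then $C$ meets $\bigcap_i\bar B(A_i,r_i)$.
\item A family of $\delta$-admissible sets with the finite intersection property has nonempty intersection.
\item For $s\ge0$ the set $N_s(C)=\bigcup_{y\in C}\bar B(y,s)$ is $\delta$-admissible.
\end{enumerate}
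\end{lemma}

\begin{proof}
{\it 1}. We may assume $I\ne\emptyset$. Note that $r_i\ge0$, and fix $i_0\in I$ and $a\in A_{i_0}$. Put $r(\emptyset)=0$, put $r(A)=\inf\{r_i\colon A_i=A\}$ if $A$ occurs in the family, and put $r(A)=r_{i_0}+\delta(A\cup\{a\})$ otherwise. If all nonempty members of $\mathcal A$ occur in the family, then \eqref{hyp} holds by hypothesis. If not, it follows from \eqref{tri}, with $E$ the union of $A_{i_0}$ and the members which do occur. Now apply hyperconvexity.

{\it 2}. Write $C=\bigcap_k\bar B(A'_k,r'_k)$. By \eqref{tri}, for any $y\in C$ we have $\delta(A_S\cup A'_{S'})\le\delta(A_S\cup\{y\})+r'_{S'}$. So part 1 applies to the two families together.

{\it 3}. Apply part 1 to all the sets $\bar B(A,r)$ which define the members of the family.

{\it 4}. By \eqref{tri} and part 1, $x\in N_s(C)$ if and only if $\delta(A'_{S'}\cup\{x\})\le s+r'_{S'}$ for all finite nonempty $S'$.
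\end{proof}

Next comes our main tool for constructing mappings. It is a version, with additional constraints, of the theorem of Bryant and Tupper that hyperconvex diversities are injective.

\begin{proposition}\label{ext}
Let $(X,\delta)$ be hyperconvex and let $\gamma$ be a pseudodiversity on a set $J$. Suppose that the triples $(j_i,A_i,r_i)_{i\in I}$, with $j_i\in J$ and $A_i\subseteq X$, are consistent, in the sense that
$$
\delta(A_S)\le\gamma(j_S)+r_S\qquad\text{for all finite nonempty }S\subseteq I.
$$
Then there is $\phi\colon J\to X$ such that $\delta(\phi(E))\le\gamma(E)$ for all $E\in\langle J\rangle$ and $\phi(j_i)\in\bar B(A_i,r_i)$ for all $i\in I$.
\end{proposition}

\begin{proof}
By Zorn's lemma there is a maximal partial mapping $\phi$ such that the family remains consistent when all the triples $(j,\{\phi(j)\},0)$ are added. We index this enlarged family by $I$ again. Suppose that $\phi$ is not defined at some $j\in J$. If $S_1,\dots,S_k\subseteq I$ are finite and nonempty, with union $S$, then, as all $r_i\ge 0$,
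$$
\delta(A_S)\le\gamma(j_S)+r_S\le\sum_{l=1}^k\big(\gamma(j_{S_l}\cup\{j\})+r_{S_l}\big).
$$
Lemma \ref{helly}(1) gives $z$ with $\delta(A_S\cup\{z\})\le\gamma(j_S\cup\{j\})+r_S$ for every $S$. Thus $(j,\{z\},0)$ can be added, contrary to maximality. So $\phi$ is defined on all of $J$, and both conclusions are instances of consistency.
\end{proof}

Taking the sets $A_i$ to be singletons and $r_i=0$, we see that a $\delta$-nonexpansive mapping from a subset of a diversity into a hyperconvex diversity has a $\delta$-nonexpansive extension.

We close the section with Kirk's normal structure argument \cite{Ki}. Both parts of the next lemma are implicit in the proof of \cite[Theorem 4.2]{PE}.

\begin{lemma}\label{kirk}
Let $(X,\delta)$ be hyperconvex.
\begin{enumerate}
\item If $Y$ is nonempty and bounded, then $\rad Y=\sup\{\delta(A)/|A|\colon\emptyset\ne A\in\langle Y\rangle\}$, and there is $z\in\cov Y$ with $r_z(Y)=\rad Y$.
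\item If $X$ has normal structure and $T\colon X\to X$ is nonexpansive, then every nonempty bounded $\delta$-admissible set $C$ with $T(C)\subseteq C$ contains a fixed point of $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\it 1}. Let $\varrho$ be the supremum. Since $\delta(A)\le|A|\,r_x(Y)$ for all $x$, we have $\varrho\le\rad Y$. Lemma \ref{helly}(2), applied to the balls $\bar B(y,\varrho)$ with $y\in Y$, gives $z\in\cov Y$ with $r_z(Y)\le\varrho$.

{\it 2}. By Lemma \ref{helly}(3) and Zorn's lemma we may take $C$ minimal. Then $C=\cov T(C)$, so $r_{Tx}(C)\le r_x(C)$ for all $x$. Hence $\{x\in C\colon r_x(C)\le\rad C\}$ is nonempty, $\delta$-admissible and invariant, and so it equals $C$. This gives $\diam C\le\rad C$, and $C$ is a singleton.
\end{proof}

\section{Counting diversities and normal structure}

In this section we identify the bounded obstruction to the fixed point property.

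\begin{definition}
A sequence $(y_j)$ in a diversity $(X,\delta)$ is a counting sequence if there is $t>0$ such that $\delta(\{y_j\colon j\in E\})=t(|E|-1)$ for every finite nonempty $E\subseteq\N$.
\end{definition}

The first result transfers the example of \cite[Theorem 3.11]{PE} to any hyperconvex diversity with such a sequence. We include a short proof.

\begin{proposition}\label{free}
If a hyperconvex diversity $(X,\delta)$ contains a geodesic ray or a counting sequence, then some $\delta$-nonexpansive mapping $T\colon X\to X$ has no periodic point.
\end{proposition}

\begin{proof}
If $\phi$ is a ray, put $Tx=\phi(d(x,\phi(0))+1)$. On a ray $\delta$ agrees with the diameter, so $\delta(T(A))\le\diam A\le\delta(A)$. Moreover, $T$ increases the distance to $\phi(0)$ by $1$.

Now let $(y_j)$ be a counting sequence, and rescale $\delta$ so that $t=1$. Let $H$ be the tight span of the diversity $|A|-1$ on $\N$. By Proposition \ref{ext} there are $\delta$-nonexpansive mappings $\Phi\colon X\to H$ and $\Psi\colon H\to X$ with $\Phi y_j=h_j$ and $\Psi h_j=y_{j+1}$. Put $T=\Psi\Phi$ and suppose that $T^kx=x$. Then $(\Phi\Psi)^k$ fixes $f=\Phi x$ and sends $h_j$ to $h_{j+k}$, so $f(A+k)\le f(A)$ by Theorem \ref{bt}. A nonempty finite set $A$ has $m$ pairwise disjoint translates by nonnegative multiples of $k$, and \eqref{hyp} gives $m|A|-1\le mf(A)$. As $m$ is arbitrary, $f(A)\ge|A|\ge h_1(A)$. Since $h_1(\{1\})=0<f(\{1\})$, this contradicts the minimality of $f$.
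\end{proof}

By Lemma \ref{kirk}, a failure of normal structure gives large finite sets on which $\delta$ is close to a counting diversity. We need to produce from them a single infinite set on which equality holds. The following criterion will be used.

\begin{lemma}\label{slack}
Let $(X,\delta)$ be hyperconvex, let $t>0$, and let $(j_i,A_i,r_i)_{i\in I}$ be triples with $j_i\in\N$. Suppose that
$$
\sigma(S)=t(|j_S|-1)+r_S-\delta(A_S)\ge0
$$
for all finite nonempty $S\subseteq I$. Suppose also that there are such sets $S_n$ with $\sigma(S_n)\to0$, and an infinite set $M\subseteq\N$ each of whose elements belongs to $j_{S_n}$ for all large $n$. Then $X$ contains a counting sequence.
\end{lemma}

\begin{proof}
Take $\phi\colon\N\to X$ from Proposition \ref{ext}, with $\gamma(E)=t(|E|-1)$. Let $E\subseteq M$ be finite and nonempty. For large $n$ we have $E\subseteq j_{S_n}$, and \eqref{tri} gives
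$$
\delta(A_{S_n})\le\delta(\phi(j_{S_n}))+r_{S_n}\le\delta(\phi(E))+t(|j_{S_n}|-|E|)+r_{S_n}.
$$
That is, $\delta(\phi(E))\ge t(|E|-1)-\sigma(S_n)$. Letting $n\to\infty$ we get $\delta(\phi(E))=t(|E|-1)$.
\end{proof}

We also need a combinatorial lemma. To avoid questions of disjointness it is stated for finite multisets. We write $G+H$ for their sum and $|G|$ for the number of elements counted with multiplicity.

\begin{lemma}\label{blocks}
Let $\F$ be a family of finite multisets in a set $Y$ which is closed under taking submultisets and has members of arbitrarily large size. Suppose that no sequence $(x_n)$ in $Y$ satisfies $x_1+\dots+x_n\in\F$ for all $n$. Then there are nonempty multisets $B_{n,j}$, for $n\ge1$ and $1\le j\le n^2$, such that
$$
\sum_jB_{n,j}\in\F\ \text{ for every }n,\qquad B_{n,j}+B_{n',j'}\notin\F\ \text{ whenever }n\ne n'.
$$
\end{lemma}

\begin{proof}
The hypothesis allows us to define the usual ordinal rank on $\F$ by
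$$
\rk G=\sup\{\rk(G+y)+1\colon y\in Y,\ G+y\in\F\},
$$
where $\sup\emptyset=0$. Put $\rk G=-1$ for $G\notin\F$. Adding elements never increases the rank. Since $\rk\emptyset\ge\omega$, there are $\theta=\omega^\alpha$ with $\alpha\ge1$ and an integer $k\ge1$ such that $\theta k\le\rk\emptyset<\theta(k+1)$.

Step 1. {\sl Let $\xi,\xi',\zeta$ be ordinals. If $\rk G\ge\xi+\zeta$ and $\rk C<\xi'+\zeta$, then there is $H$ with $\rk(G+H)\ge\xi$ and $\rk(C+H)<\xi'$.}

We use induction on $\zeta$. If $\rk C<\xi'$, take $H=\emptyset$. Otherwise $\rk C=\xi'+\zeta'$ with $\zeta'<\zeta$. Since $\rk G>\xi+\zeta'$, some $y$ satisfies $\rk(G+y)\ge\xi+\zeta'$. Also $\rk(C+y)<\xi'+\zeta'$, so the induction hypothesis applies to $G+y$ and $C+y$.

Step 2. {\sl If $\rk G\ge\xi+\theta$ and $\rk C_i<\xi_i+\theta$ for $1\le i\le N$, then there are $H_1,\dots,H_N$ with $\rk(G+\sum_iH_i)\ge\xi$ and $\rk(C_i+H_i)<\xi_i$ for all $i$.}

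As $\theta$ is a limit ordinal, there is $\zeta<\theta$ with $\rk C_i<\xi_i+\zeta$ for all $i$. Then $\zeta N<\theta$, so $\rk G\ge\xi+\zeta N$. Apply Step 1 $N$ times, the $i$th time with $\xi+\zeta(N-i)$ in place of $\xi$.

Step 3. We construct the $B_{n,j}$ by induction on $n$, with the additional property $\rk B_{n,j}<\theta$, which makes them nonempty. Let $\mathcal D$ be the finite family of multisets already constructed. For $l=k,k-1,\dots,0$ we find $B_1,\dots,B_{n^2}$ such that
\begin{equation}\label{round}
\rk\sum_jB_j\ge\theta l,\qquad\rk B_j<\theta(l+1)\ \text{ for all }j.
\end{equation}
For $l=k$ take them all empty. To pass from $l+1$ to $l$, apply Step 2 with $G=\sum_jB_j$ and $\xi=\theta l$. As pairs $(C_i,\xi_i)$ use, for each $j$, the pair $(B_j,\theta(l+1))$ and all the pairs $(D,0)$ with $D\in\mathcal D$. Then add to $B_j$ the multisets $H_i$ obtained for the pairs associated with $j$. The new multisets satisfy \eqref{round}, and $B_j+D\notin\F$ for all $j$ and all $D\in\mathcal D$. Since $k\ge1$, this is done at least once. For $l=0$ we obtain the required $B_{n,j}$.
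\end{proof}

\begin{theorem}\label{normal}
A hyperconvex diversity has normal structure if and only if it contains no counting sequence.
\end{theorem}

\begin{proof}
By Lemma \ref{kirk}, the radius of a counting sequence equals its diameter. Conversely, suppose that normal structure fails. After rescaling, there is $Y\subseteq X$ with $\rad Y=\diam Y=1$. For a nonempty finite multiset $G$ in $Y$, with underlying set $\bar G$, define its defect by
$$
e(G)=|G|-1-\delta(\bar G),
$$
and put $e(\emptyset)=0$. Since $\delta(\bar G\cup\bar H)\le\delta(\bar G)+\delta(\bar H)+1$, we have
\begin{equation}\label{super}
e(G+H)\ge e(G)+e(H).
\end{equation}
Singletons have defect $0$, so $e$ is nonnegative and monotone. Let $\F=\{G\colon e(G)<1\}$.

This family has members of every size $m\ge1$. Indeed, by Lemma \ref{kirk} some $A\in\langle Y\rangle$ satisfies $\delta(A)>(1-\frac1{2m})|A|$. Then $|A|>2m$ and $e(A)<|A|/(2m)$. The set $A$ contains at least $|A|/(2m)$ disjoint subsets of size $m$, and by \eqref{super} one of them belongs to $\F$. We now consider two cases.

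\medskip
Case 1. {\sl There is a sequence $(x_n)$ in $Y$ with $x_1+\dots+x_n\in\F$ for all $n$.} For finite $S\subseteq\N$ write $e(S)$ for the defect of $\sum_{j\in S}x_j$. Define numbers $c_n$ recursively by
$$
m_n=\min\big\{\tfrac12+e(S)-c_S\colon S\subseteq\{1,\dots,n-1\}\big\},\qquad c_n=m_n/2.
$$
Then $m_1=\frac12$, and $m_{n+1}\ge m_n/2$ because $e$ is monotone. Hence all $c_n$ are positive, and
$$
\sigma(S)=\tfrac12+e(S)-c_S>0
$$
for every finite $S$. As $e(S)<1$, it follows that $\sum_nc_n\le\frac32$, and so $m_n\to0$.

Choose $S_n$ with $\sigma(S_n)=m_n$. Passing to a subsequence, we may assume that the indicator functions of the $S_n$ converge pointwise to that of a set $M$. Suppose that $M$ is finite. Then $M\subseteq S_n$ for large $n$, and $c_{S_n}\to c_M$ by summability. This gives $\sigma(M)\le\lim\sigma(S_n)=0$, a contradiction. So $M$ is infinite. For $t=\frac12$ and the triples $(j,\{x_j\},\frac12-c_j)$, the function $\sigma$ is exactly the one in Lemma \ref{slack}, and that lemma gives a counting sequence.

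\medskip
Case 2. {\sl There is no such sequence.} Take the multisets $B_{n,j}$ of Lemma \ref{blocks}, and call those with a given $n$ the $n$th row. Divide this row into $n$ groups of $n$ members. By \eqref{super}, the sum of one group has defect less than $1/n$. Keeping only that group and renumbering, we have
$$
e\Big(\sum_{j=1}^nB_{n,j}\Big)<\frac1n,\qquad e(B_{n,j}+B_{n',j'})\ge1\quad(n\ne n').
$$
Put $t=\frac14$ and consider the triples
$$
\Big(j,\ \bar B_{n,j},\ |B_{n,j}|-\frac14-\frac3{4n}\Big),\qquad n\ge3,\ 1\le j\le n.
$$
For a finite nonempty set $S$ of pairs $(n,j)$, the function of Lemma \ref{slack} is
$$
\sigma(S)=e\Big(\sum_{(n,j)\in S}B_{n,j}\Big)-\frac14\big(|S|-|j_S|\big)-\frac34\Big(\sum_{(n,j)\in S}\frac1n-1\Big).
$$
Let $p$ be the largest number of elements of $S$ in a single row, and let $q=|S|-p$. Then $|S|-|j_S|\le q$ and $\sum_S1/n\le1+q/3$. Remove from $S$ two elements from different rows for as long as possible. At most $p$ elements remain, so at least $q/2$ pairs are removed. By \eqref{super}, the first term of $\sigma(S)$ is therefore at least $q/2$, and
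$$
\sigma(S)\ge\frac q2-\frac q4-\frac q4=0.
$$
If $S_n$ is the whole $n$th row, then $j_{S_n}=\{1,\dots,n\}$ and $\sigma(S_n)<1/n$. So Lemma \ref{slack} applies with $M=\N$.
\end{proof}

\begin{remark}
Counting sequences play here a role similar to that of asymptotically isometric copies of $\ell_1$ in the work of Dowling and Lennard \cite{DL}. The choice of a supremum which is not attained in Case 1 was suggested by Simons' inequality \cite{Sim}.
\end{remark}

\section{Geodesically bounded diversities and fixed points}

Throughout this section $(X,\delta)$ is a hyperconvex diversity. We fix $o\in X$ and write $\|x\|=d(o,x)$.

Let $T\colon X\to X$ be nonexpansive. We shall work with sets which are invariant only up to a given distance from $o$. For $c\in X$ and $R\ge0$, let $K_R(c)$ be the smallest $\delta$-admissible set $C$ such that
\begin{equation}\label{inv}
c\in C\qquad\text{and}\qquad T(C\cap\bar B(o,R))\subseteq C.
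\end{equation}
It exists because \eqref{inv} is preserved by intersections. It is contained in the ball with center $o$ and radius $\max\{\|c\|,R+\|To\|\}$, since this ball satisfies \eqref{inv}. Clearly $K_R(c)$ increases with $R$, and $K_R(c')\subseteq K_R(c)$ whenever $c'\in K_R(c)$.

\begin{lemma}\label{K}
\begin{enumerate}
\item $\diam K_R(c)=r_c(K_R(c))$.
\item If $\|c\|\le\varrho\le R$, then $K_R(c)\subseteq N_s(K_\varrho(c))$, where $s=R-\varrho+2\|c\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\it 1}. Let $K=K_R(c)$. By minimality, $K=\cov\big(\{c\}\cup T(K\cap\bar B(o,R))\big)$. Hence for $x\in K\cap\bar B(o,R)$ we have $Tx\in K$ and
$$
r_{Tx}(K)\le\max\{d(Tx,c),r_x(K)\}\le\max\{r_c(K),r_x(K)\}.
$$
So the $\delta$-admissible set $\{x\in K\colon r_x(K)\le r_c(K)\}$ satisfies \eqref{inv}, and it must be all of $K$.

{\it 2}. Let $C=K_\varrho(c)$. By Lemma \ref{helly}(4) it suffices to show that $N_s(C)$ satisfies \eqref{inv}. Take $x\in N_s(C)$ with $\|x\|\le R$. Each of the balls $\bar B(x,s)$ and $\bar B(c,\varrho-\|c\|)$ meets $C$. Moreover $c\in C$ and $d(c,x)\le R+\|c\|$, which is the sum of the two radii. By Lemma \ref{helly}(2), some $y\in C$ lies in both balls. Then $\|y\|\le\varrho$, so $Ty\in C$, and $d(Tx,Ty)\le s$.
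\end{proof}

We can now prove the main result. Its second statement is equivalent to the existence of a nonempty finite set $F$ with $T(F)=F$, which is the notion of fixed point for diversities used in \cite{PE}.

\begin{theorem}\label{main}
For a hyperconvex diversity $(X,\delta)$ with induced metric $d$, the following are equivalent.
\begin{enumerate}
\item $(X,d)$ has the fixed point property for nonexpansive mappings.
\item Every $\delta$-nonexpansive self-mapping of $X$ has a periodic point.
\item $X$ contains neither a geodesic ray nor a counting sequence.
\item $(X,d)$ is geodesically bounded and has normal structure.
\end{enumerate}
\end{theorem}

\begin{proof}
The first statement clearly implies the second. The second implies the third by Proposition \ref{free}, and the third implies the fourth by Theorem \ref{normal}. Suppose now that $X$ has normal structure and that $T$ is nonexpansive and has no fixed point. We shall construct a geodesic ray.

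\medskip
Step 1. {\sl A nested family.} By Lemma \ref{kirk}(2), $K_R(c)$ is never contained in $\bar B(o,R)$. Together with Lemma \ref{K}(1) and the bound on $K_R(c)$, this shows that
$$
\lambda(c)=\liminf_{R\to\infty}\big(R-\diam K_R(c)\big)
$$
is a real number. Let $K(c)=\bigcup_RK_R(c)$. If $c'\in K(c)$, then $K_R(c')\subseteq K_R(c)$ for large $R$, so $\lambda(c')\ge\lambda(c)$. Starting from $c_1=o$, choose $c_{n+1}\in K(c_n)$ with
$$
\lambda(c_{n+1})\ge\min\{n,\Lambda_n-1/n\},\qquad\text{where }\Lambda_n=\sup\{\lambda(c)\colon c\in K(c_n)\}.
$$
The numbers $s_n=\lambda(c_n)-1/n$ increase strictly to some $\beta\le\infty$, which is also the limit of the nondecreasing sequence $\lambda(c_n)$. If $\beta<\infty$, then
\begin{equation}\label{Lambda}
\Lambda_n\le\beta+1/n\qquad\text{for all }n>\beta.
\end{equation}

Choose an increasing sequence $R_n\ge\max\{s_n,\|c_n\|\}$, with $R_1\ge\beta+1$ if $\beta$ is finite, such that for all $R\ge R_n$ we have $\diam K_R(c_n)\le R-s_n$ and, if $n>1$, $K_R(c_n)\subseteq K_R(c_{n-1})$. Suppose that $a\in K_R(c_m)$ and $a'\in K_{R'}(c_n)$, where $R\ge R_m$, $R'\ge R_n$ and $R\le R'$. Then both points belong to $K_{R'}(c_{\min\{m,n\}})$, and so
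\begin{equation}\label{key}
d(a,a')\le R'-s_{\min\{m,n\}}.
\end{equation}

\medskip
Step 2. {\sl If $\beta=\infty$, then $X$ contains a ray.} For each $n$ with $s_n>0$ choose $a_n\in K_{R_n}(c_n)$ with $\|a_n\|>R_n$. Add the index $0$, with $a_0=o$ and $s_0=0$. By \eqref{key}, $d(a_m,a_n)\le\|a_n\|-s_m$ whenever $m<n$. Hence, for $n_1<\dots<n_k$,
$$
\delta(\{a_{n_1},\dots,a_{n_k}\})\le\sum_{l=2}^k\big(\|a_{n_l}\|-s_{n_{l-1}}\big)\le s_{n_k}-s_{n_1}+\sum_{l=1}^k\big(\|a_{n_l}\|-s_{n_l}\big).
$$
So the triples $(s_n,\{a_n\},\|a_n\|-s_n)$ are consistent for the diameter diversity on $[0,\infty)$. Proposition \ref{ext} gives a $1$-Lipschitz mapping $\phi\colon[0,\infty)\to X$ with $\phi(0)=o$ and $d(\phi(s_n),a_n)\le\|a_n\|-s_n$. Then $\|\phi(s_n)\|\ge s_n$. Since $s_n\to\infty$, $\phi$ is a geodesic ray.

\medskip
It remains to show that $\beta<\infty$ is impossible. Assume that it holds, and put $\varepsilon_n=\beta-s_n$, so that $\varepsilon_n\downarrow0$.

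\medskip
Step 3. {\sl There are $z\in X$ and $\eta>0$ such that}
\begin{equation}\label{gain}
r_z(K_R(c_n))\le R-\beta+2\varepsilon_n-\eta\qquad\text{for all }n\text{ and all }R\ge R_n.
\end{equation}
Let $I$ be the set of all $i=(n,R,a)$ with $R\ge R_n$ and $a\in K_R(c_n)$, and for such $i$ put $a_i=a$ and $w_i=R-\beta+2\varepsilon_n$. Let $S\subseteq I$ consist of the elements $(n_l,\varrho_l,b_l)$, $1\le l\le k$, numbered so that $\varrho_1\le\dots\le\varrho_k$. By \eqref{key},
$$
\delta(\{b_1,\dots,b_k\})\le\sum_{l=2}^k\big(\varrho_l-\beta+\varepsilon_{n_{l-1}}+\varepsilon_{n_l}\big)\le w_S-(\varrho_1-\beta)\le w_S-1.
$$
This says that the triples $(i,\{a_i\},w_i-1)$ are consistent for the diversity $|S|-1$ on $I$. Proposition \ref{ext} gives points $y_i$ with $d(y_i,y_{i'})\le1$ and $d(y_i,a_i)\le w_i-1$. By normal structure there are $z$ and $\eta>0$ with $d(z,y_i)\le1-\eta$ for all $i$. Then $d(z,a_i)\le w_i-\eta$, which is \eqref{gain}.

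\medskip
Step 4. {\sl The contradiction.} Let $\beta'=\beta+\eta/4$. Using \eqref{Lambda}, fix $n$ such that $\Lambda_n<\beta'$ and $\varepsilon_n\le\eta/4$. Write $c=c_n$ and $K_R=K_R(c)$. By \eqref{gain}, $r_z(K_R)\le R-\beta'-\eta/4$ for $R\ge R_n$. We shall replace $z$ with a point of $K(c)$. Choose $N\in\N$ and then $\varrho\ge R_n$ such that
$$
N\eta/4\ge d(c,z),\qquad\varrho\ge\beta'+2\|c\|+N(\beta'-s_n).
$$
We claim that there is $c'\in K_\varrho$ with
\begin{equation}\label{cprime}
r_{c'}(K_R)\le R-\beta'\qquad\text{for all }R\ge\varrho.
\end{equation}
By Lemma \ref{helly}(2) it suffices, given $\varrho\le\varrho_1\le\dots\le\varrho_k$ and $b_l\in K_{\varrho_l}$, to find $y\in K_\varrho$ such that
$$
\delta(\{y,b_1,\dots,b_k\})\le\sum_{l=1}^k(\varrho_l-\beta').
$$
If $k\ge N$, then $y=c$ will do, because the left side is at most $d(c,z)+\sum_ld(z,b_l)$. If $k<N$, use Lemma \ref{K}(2) to choose $y\in K_\varrho$ with $d(y,b_1)\le\varrho_1-\varrho+2\|c\|$. By \eqref{key}, the left side is then at most
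$$
\varrho_1-\varrho+2\|c\|+\sum_{l=2}^k(\varrho_l-s_n)=\sum_{l=1}^k(\varrho_l-\beta')+\big[\beta'+2\|c\|+(k-1)(\beta'-s_n)-\varrho\big],
$$
and the bracket is not positive. This proves the claim.

For $R\ge\varrho$ we have $K_R(c')\subseteq K_R$. So \eqref{cprime} and Lemma \ref{K}(1) give $\diam K_R(c')\le R-\beta'$. Therefore $\lambda(c')\ge\beta'>\Lambda_n$, although $c'\in K(c_n)$. This contradiction completes the proof.
\end{proof}

\begin{remark}
The selection of the points $c_n$ follows the ordering principle of Brezis and Browder \cite{BB}, and \eqref{key} is modelled on Karlsson's estimate for unbounded orbits \cite{Ka}. Orbits alone would not be enough here, since an example of S. Prus (see \cite{EKh}) shows that a nonexpansive self-mapping of $\ell_\infty$ may have bounded orbits and no fixed point.
\end{remark}

A bounded diversity contains neither a ray nor a counting sequence, so Theorem \ref{main} includes \cite[Theorem 4.2]{PE}. The next example goes beyond that theorem. It also shows that the counting obstruction can occur without a ray.

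\begin{example}\label{power}
For $0<p\le1$ let $H_p$ be the tight span of the diversity $(|A|-1)^p$ on $\N$. Each $f\in H_p$ satisfies $f(A)\ge(|A|-1)^p$. The formula in Theorem \ref{bt} and the subadditivity of $u\mapsto u^p$ then give $\delta_T(F)\le(|F|-1)^p$. Thus $H_p$ has diameter $1$, although its diversity is unbounded. By Theorem \ref{main} it has the fixed point property exactly when $p<1$. If $2^p>3/2$, the balls of radius $1/2$ centered at $h_1,h_2,h_3$ have no common point, so the Sine--Soardi theorem does not apply either.
\end{example}

\begin{corollary}
Let $g\colon\N\to(0,\infty)$. Every hyperconvex diversity satisfying $\delta(A)\le g(|A|)$ for all nonempty $A$ has the fixed point property if and only if $\liminf_ng(n)/n=0$.
\end{corollary}

\begin{proof}
The bound $d\le g(2)$ excludes rays, and $\liminf_ng(n)/n=0$ excludes counting sequences. If the lower limit is positive, then $t(n-1)\le g(n)$ for some $t>0$ and all $n$. A rescaled copy of $H_1$ is then a counterexample.
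\end{proof}

A diameter diversity contains no counting sequence. So Theorem \ref{bt}(2) gives the following.

\begin{corollary}\label{metric}
A hyperconvex metric space has the fixed point property for nonexpansive mappings if and only if it is geodesically bounded.
\end{corollary}

We finish with intersections and commuting families. For bounded spaces, results of this type follow from normal structure by a theorem of Khamsi \cite{Kh}. The proofs below adapt the method of Bruck \cite{Br} and need no boundedness.

\begin{lemma}\label{mean}
Let $(U_\alpha)$ be a family of nonexpansive self-mappings of $X$. Let $\mathbf m$ denote either the limit along an ultrafilter on the index set, in which case $(U_\alpha o)$ is assumed bounded, or a countable convex combination with $\mathbf m\|U_\alpha o\|<\infty$. Then there is a nonexpansive $T\colon X\to X$, which we call a mean of the family, such that
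$$
d(Tx,Ty)\le\mathbf m\,d(U_\alpha x,U_\alpha y),\qquad\delta(A\cup\{Tx\})\le\mathbf m\,\delta(A\cup\{U_\alpha x\})
$$
for all $x,y\in X$ and $A\in\langle X\rangle$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{ext} to the pseudodiversity $\gamma(E)=\mathbf m\,\delta(U_\alpha(E))$ on $X$ and all the triples $(x,A,\mathbf m\,\delta(A\cup\{U_\alpha x\}))$. These quantities are finite, and consistency follows from \eqref{tri}.
\end{proof}

\begin{lemma}\label{bruck}
Let $\emptyset\ne F\subseteq X$, and let $\mathcal N(F)$ be the set of nonexpansive self-mappings of $X$ which fix every point of $F$. Suppose that $F$ meets every nonempty bounded $\delta$-admissible set which is invariant under $\mathcal N(F)$. Then $F$ is a nonexpansive retract of $X$.
\end{lemma}

\begin{proof}
On $\mathcal N(F)$ write $U\preceq V$ if $d(Ux,Uy)\le d(Vx,Vy)$ for all $x,y$. Every chain has a lower bound, namely a mean along an ultrafilter which contains all the sets $\{U\colon U\preceq V\}$ of the chain. So there is a minimal element $P$. Since $UP\preceq P$, we have $d(UPx,UPy)=d(Px,Py)$ for all $U\in\mathcal N(F)$ and all $x,y$.

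Fix $x\in X$, and put $w=Px$ and $C=\{Uw\colon U\in\mathcal N(F)\}$. This set is bounded and invariant under $\mathcal N(F)$. To see that it is $\delta$-admissible, let $\gamma(E)$ be the supremum of $\delta(U(E))$ over all nonexpansive $U\colon X\to X$. Then $\gamma$ is a diversity which induces $d$, and $\gamma\ge\delta$. Every $v\in C$ satisfies
$$
\delta(A\cup\{v\})\le\gamma(A\cup\{w\})\qquad\text{for all }A\in\langle F\rangle.
$$
Conversely, if $v$ satisfies these inequalities, then the triples $(w,\{v\},0)$ and $(a,\{a\},0)$, $a\in F$, are consistent for $\gamma$. So $v\in C$ by Proposition \ref{ext}.

By hypothesis some $v=Uw$ belongs to $F$. Then $d(w,v)=d(Px,Pv)=d(UPx,UPv)=0$. Hence $Px\in F$, and $P$ is a retraction onto $F$.
\end{proof}

\begin{theorem}\label{chain}
Let $(X,\delta)$ be a hyperconvex diversity with neither a geodesic ray nor a counting sequence. Then the intersection of a downward directed family of nonempty nonexpansive retracts of $X$ is a nonempty nonexpansive retract. In particular, a downward directed family of nonempty subsets $H$ with $(H,\delta)$ hyperconvex has nonempty intersection.
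\end{theorem}

\begin{proof}
The last assertion follows from the first and Proposition \ref{ext}. An infinite directed set is the union of a chain of directed subsets of smaller cardinality (Iwamura's lemma, see \cite{Ma}). By induction on the cardinality, it is therefore enough to consider a decreasing family $(F_\alpha)$ with a totally ordered index set. Let $P_\alpha$ be a nonexpansive retraction onto $F_\alpha$, and let $F=\bigcap_\alpha F_\alpha$.

\medskip
Step 1. {\sl The points $P_\alpha o$ form a bounded set.} Since $\|P_\alpha o\|\le2\dist(o,F_\alpha)$, otherwise we could select a decreasing sequence $F_1,F_2,\dots$ from the family with $\dist(o,F_n)\to\infty$. Choose positive weights $\mu_n$ with sum $1$, decreasing so fast that $\sum_{n>m}\mu_n(1+\|P_no\|)\le\mu_m$ for all $m$. By Theorem \ref{main}, the corresponding mean of the $P_n$ has a fixed point $x$.

Put $u_n=d(x,P_nx)$, so that $u_n\le(1+2\|x\|)(1+\|P_no\|)$. For $m<n$ we have $d(P_mx,P_nx)=d(P_mx,P_mP_nx)\le u_n$. Hence
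$$
u_m\le\sum_n\mu_nd(P_nx,P_mx)\le(1-\mu_m)u_m+\sum_{n>m}\mu_nu_n.
$$
It follows that $\dist(x,F_m)\le u_m\le1+2\|x\|$ for all $m$, a contradiction.

\medskip
Step 2. {\sl Invariant sets.} Let $T$ be a mean of the $P_\alpha$ along an ultrafilter which contains all final segments of the index set. Let $x$ be any fixed point of $T$, and put $x_\alpha=P_\alpha x$. These points form a bounded set. We claim that $D_r=\bigcap_\nu\bar B(x_\nu,r)$ is invariant under every $P_\alpha$.

Let $y\in D_r$ and $y'=P_\alpha y$. For $\nu\ge\alpha$ we have $d(y',x_\nu)=d(P_\alpha y,P_\alpha x_\nu)\le r$. Since $x=Tx$, Lemma \ref{mean} gives $d(y',x)\le r$. For $\nu<\alpha$ we then get $d(y',x_\nu)=d(P_\nu y',P_\nu x)\le r$, and the claim follows. As $T$ has a fixed point by Theorem \ref{main}, taking $r$ large shows that some nonempty bounded $\delta$-admissible set is invariant under all the $P_\alpha$.

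\medskip
Step 3. {\sl Every such set $C$ meets $F$.} We may assume that $C$ is minimal. By Lemma \ref{mean} it is invariant under $T$, so by Lemma \ref{kirk} we can take $x\in C$ in Step 2. Let $Y$ be the set of all $x_\alpha$, and let $r=\rad Y$. Since $Y\subseteq C$, the set $C\cap D_r$ is nonempty by Lemma \ref{kirk}, and it is invariant. Thus $C\subseteq D_r$, and $\diam Y\le\rad Y$. By normal structure $Y$ is a single point, which belongs to $C\cap F$.

In particular $F\ne\emptyset$. Since every $P_\alpha$ belongs to $\mathcal N(F)$, Lemma \ref{bruck} shows that $F$ is a retract.
\end{proof}

\begin{corollary}
The statements of Theorem \ref{main} are also equivalent to the following one: every commuting family of nonexpansive self-mappings of $(X,d)$ has a common fixed point. In that case the set of common fixed points is a nonexpansive retract of $X$.
\end{corollary}

\begin{proof}
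One implication is trivial. For the other, well-order the family as $(T_\alpha)$ and let $F_\alpha$ be the set of common fixed points of the $T_\nu$ with $\nu<\alpha$, so that $F_0=X$. We show by induction that each $F_\alpha$ is a nonempty nonexpansive retract. Theorem \ref{chain} covers limit ordinals.

If $P$ is a nonexpansive retraction onto $F_\alpha$, then $T_\alpha(F_\alpha)\subseteq F_\alpha$ by commutativity, so $F_{\alpha+1}$ is the fixed point set of $T_\alpha P$. It is nonempty by Theorem \ref{main}. Since $T_\alpha P\in\mathcal N(F_{\alpha+1})$, it is a retract by Lemmas \ref{kirk} and \ref{bruck}.
\end{proof}

Applied to diameter diversities, this corollary contains both Baillon's common fixed point theorem \cite{Ba} and the theorem of Esp\'inola and Kirk \cite{EK} quoted in the introduction, since complete $\R$-trees are hyperconvex.

\begin{thebibliography}{99}
\small

\bibitem{Ba} J.B. Baillon, Nonexpansive mapping and hyperconvex spaces, Contemp. Math. 72 (1988), 11--19.

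\bibitem{BB} H. Brezis and F.E. Browder, A general principle on ordered sets in nonlinear functional analysis, Adv. Math. 21 (1976), 355--364.

\bibitem{Br} R.E. Bruck, A common fixed point theorem for a commuting family of nonexpansive mappings, Pacific J. Math. 53 (1974), 59--71.

\bibitem{BT} D. Bryant and P.F. Tupper, Hyperconvexity and tight-span theory for diversities, Adv. Math. 231 (2012), 3172--3198.

\bibitem{DL} P.N. Dowling and C.J. Lennard, Every nonreflexive subspace of $L_1[0,1]$ fails the fixed point property, Proc. Amer. Math. Soc. 125 (1997), 443--446.

\bibitem{EKh} R. Esp\'inola and M.A. Khamsi, Introduction to hyperconvex spaces, in: Handbook of Metric Fixed Point Theory, Kluwer, 2001, 391--435.

\bibitem{EK} R. Esp\'inola and W.A. Kirk, Fixed point theorems in $\R$-trees with applications to graph theory, Topology Appl. 153 (2006), 1046--1055.

\bibitem{Ka} A. Karlsson, Non-expanding maps and Busemann functions, Ergodic Theory Dynam. Systems 21 (2001), 1447--1457.

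\bibitem{Kh} M.A. Khamsi, One-local retract and common fixed point for commuting mappings in metric spaces, Nonlinear Anal. 27 (1996), 1307--1313.

\bibitem{Ki} W.A. Kirk, A fixed point theorem for mappings which do not increase distances, Amer. Math. Monthly 72 (1965), 1004--1006.

\bibitem{LNP} G. L\'opez-Acedo, A. Nicolae and B. Pi\c{a}tek, Geodesic rays, the ``Lion-Man'' game, and the fixed point property, arXiv:1905.08334.

\bibitem{Ma} G. Markowsky, Chain-complete posets and directed sets with applications, Algebra Universalis 6 (1976), 53--68.

\bibitem{Pi} B. Pi\c{a}tek, The fixed point property and unbounded sets in spaces of negative curvature, Israel J. Math. 209 (2015), 323--334.

\bibitem{PE} B. Pi\c{a}tek and R. Esp\'inola, Diversities, hyperconvexity and fixed points, Nonlinear Anal. 95 (2014), 229--245. Numbering follows arXiv:1303.7146.

\bibitem{Ra} W.O. Ray, The fixed point property and unbounded sets in Hilbert space, Trans. Amer. Math. Soc. 258 (1980), 531--537.

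\bibitem{Sim} S. Simons, A convergence theorem with boundary, Pacific J. Math. 40 (1972), 703--708.

\bibitem{Si} R. Sine, On nonlinear contraction semigroups in sup norm spaces, Nonlinear Anal. 3 (1979), 885--890.

\bibitem{So} P. Soardi, Existence of fixed points of nonexpansive mappings in certain Banach lattices, Proc. Amer. Math. Soc. 73 (1979), 25--29.

\end{thebibliography}
\end{document}
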